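\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\Gr}{\mathsf G}
\newcommand{\la}{\lambda}
\newcommand{\bp}{\mathbf p}
\newcommand{\up}{\uparrow}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
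\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[BGG resolutions of all unitary modules]{BGG resolutions of unitary simple modules \\ for all rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a BGG resolution, with a closed formula for its differential, of every unitary simple module in category $\cO$ for the rational Cherednik algebra of any complex reflection group. This answers a question of Fishel--Griffeth--Manosalva. For $G(\ell,1,n)$, with non-zero parameter on the transpositions, we prove that this resolution is multiplicity-free and is the unique minimal one, and we determine its terms combinatorially. We deduce Specht resolutions for Hecke algebras and explicit minimal free resolutions for a family of subspace arrangements.
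\end{abstract}

\maketitle

\section*{Introduction}

Bernstein--Gelfand--Gelfand \cite{BGG} resolved each finite-dimensional simple module of a complex semisimple Lie algebra by direct sums of Verma modules. A resolution of this kind lifts a character formula to an exact sequence, computes Lie algebra homology, and is a free resolution in the sense of commutative algebra. A general simple highest weight module has no such resolution. The unitary highest weight modules of Hermitian symmetric pairs do have one, and this accounts for the syzygies of determinantal varieties \cite{EH}.

The rational Cherednik algebra $H_c(W)$ of a complex reflection group $W$ has a category $\cO$ with standard modules $\Delta(\mu)$ and simple modules $L(\mu)$ \cite{GGOR}. The study of its unitary modules was begun by Etingof--Stoica \cite{ES}, and Griffeth classified them for $W=G(\ell,1,n)$ \cite{Gri1}. Berkesch--Griffeth--Sam \cite{BGS} conjectured that for $W=\fS_n$ the unitary simple modules have BGG resolutions, and this is the main theorem of Bowman--Norton--Simental \cite{BNS}. The same authors treat the modules for $G(\ell,1,n)$ which lie in a fundamental alcove for a cylindric charge \cite{BNS2}. They point out there that, together with work of Norton \cite{Nor}, this settles the case $\ell=2$. These arguments pass through diagrammatic algebras and alcove geometries of type $A$. Fishel--Griffeth--Manosalva \cite[Section 1.2]{FGM} ask whether all unitary modules have BGG resolutions, and note that no structural reason for this was known.

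Our first purpose is to answer their question. Let $\fh$ be the reflection representation, of dimension $n$. Write $L_a$ for the $a$-eigenspace of the Euler element on $L$, and $c_\mu$ for its lowest eigenvalue on $\Delta(\mu)$.

\begin{thmA}
Let $W$ be any complex reflection group and let $L$ be a unitary simple module in category $\cO$ for $H_c(W)$. Let $Z^i$ be the sum, over all irreducible representations $\mu$ of $W$, of the $\mu$-isotypic component of $\Lambda^i\fh^*\otimes L_{c_\mu-i}$. There is an exact sequence of $H_c(W)$-modules
\[
0\longrightarrow\Delta(Z^n)\longrightarrow\cdots\longrightarrow\Delta(Z^1)\longrightarrow\Delta(Z^0)\longrightarrow L\longrightarrow0,
\]
which is also the minimal graded free resolution of $L$ over $\C[\fh]$. The differential is the polynomial matrix whose value at a point $y\in\fh$ is
\[
\pi\,\iota_y\,(1-\Gr y)^{-1}:Z^i\longrightarrow Z^{i-1}.
\]
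Here $y$ acts on $L$, $\iota_y$ is contraction, and $\pi$ and $\Gr$ are the harmonic projection and Green operator of \eqref{eq:green}.
\end{thmA}

The proof uses no classification. That $Z^i$ is the $i$th Koszul homology of $L$ was known from the Hodge theory of Ciubotaru \cite{Ciu} and Huang--Wong \cite{HW}; see also \cite{Gri2}. What we add is that the Koszul coboundary commutes with the Dunkl operators, and that this forces a certain resolution by standardly filtered modules to have split terms. The strategy comes from Lie theory. Cutting down a relative Koszul complex by a Casimir operator goes back to \cite{BGG,GL}. The use of Kostant's Laplacian to split the result, and the Neumann series for the differential, are due in parabolic geometry to \v Cap--Slov\'ak--Sou\v cek \cite{CSS} and Calderbank--Diemer \cite{CD}. Coulembier \cite{Cou} obtained BGG resolutions for Lie superalgebras along these lines.

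The resolutions of \cite{BNS} have a further feature: each standard module occurs at most once. For $G(\ell,1,n)$, the multiplicities are expressed in \cite[Theorem 1.1]{FGM} as sums of products of Littlewood--Richardson numbers. It is observed there, with some surprise, that these sums seem always to be $0$ or $1$ in small cases. Our second theorem proves this in general. Let $c_0$ denote the value of the parameter on transpositions.

\begin{thmB}
Let $W=G(\ell,1,n)$, let $c_0\neq0$, and let $L(\la)$ be unitary. The resolution of Theorem A has the form
\[
C_\bullet(\la)=\bigoplus_{\mu\in\Po(\la)}\Delta(\mu)[\hd(\mu)],
\]
where the set of multipartitions $\Po(\la)$ and the statistic $\hd$ are given by the combinatorial rule of Definition \ref{def:Po}. In particular
\[
\sum_{i\geq0}\dim\Ext^i(\Delta(\mu),L(\la))\leq1\qquad\text{for every }\mu .
\]
The statistic $\hd$ is strictly monotone for the dominance order of Definition \ref{def:dom}. Any two minimal BGG resolutions of $L(\la)$ are related by a unique isomorphism lifting the identity of $L(\la)$.
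\end{thmB}

Multiplicity-freeness fails when $c_0=0$; see Example \ref{eg:zero}. By uniqueness, our complex for $\fS_n$ is isomorphic to that of \cite{BNS}, so Theorem A includes a closed formula for its one-column homomorphisms. We work over $\C$ throughout, and we do not extend the positive characteristic results of \cite{BNS,BNS2}.

\section{Rational Cherednik algebras and their Koszul complexes}

We first fix notation for category $\cO$, and then recall the Laplacian on the Koszul complex.

\subsection{Category $\cO$}
Let $W\subseteq{\rm GL}(\fh)$ be a finite group. Let $y_1,\dots,y_n$ be a basis of $\fh$ which is orthonormal for a $W$-invariant inner product, and let $x_1,\dots,x_n$ be the dual basis. For each reflection $s\in W$ choose $\alpha_s\in\fh^*$ and $\alpha_s^\vee\in\fh$ with $s(x)=x-\langle x,\alpha_s^\vee\rangle\alpha_s$ for $x\in\fh^*$. Let $s\mapsto c_s\in\C$ be a conjugation-invariant function. The algebra $H=H_c(W)$ is the quotient of $T(\fh\oplus\fh^*)\rtimes W$ by the relations
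\begin{equation}\label{eq:rel}
[x,x']=0,\qquad[y,y']=0,\qquad[y,x]=\langle x,y\rangle-\sum_sc_s\langle\alpha_s,y\rangle\langle x,\alpha_s^\vee\rangle s
\end{equation}
for $x,x'\in\fh^*$ and $y,y'\in\fh$. Set $R=\C[x_1,\dots,x_n]$ and $B=\C[y_1,\dots,y_n]\rtimes W$. Multiplication is a linear isomorphism $R\otimes B\to H$ \cite{EG}. We grade $H$ by $\deg x_j=1$, $\deg y_j=-1$ and $\deg W=0$. The Euler element
\[
\eu=\sum_jx_jy_j+z,\qquad\text{where}\quad z=\sum_sc_s(1-s)\in\C W,
\]
satisfies $[\eu,b]=\deg(b)\,b$ for homogeneous $b\in H$. The central element $z$ of $\C W$ acts on the irreducible representation $S(\mu)$ by a scalar $c_\mu$.

Category $\cO$ consists of the finitely generated $H$-modules on which $\fh$ acts locally nilpotently. Each $M\in\cO$ is graded by the generalised eigenspaces $M_a$ of $\eu$. These are finite-dimensional, and vanish outside finitely many sets $a+\Z_{\geq0}$. For a representation $E$ of $W$ we put $\Delta(E)=H\otimes_BE$, with $\fh E=0$. This is a direct sum of standard modules $\Delta(\mu)=\Delta(S(\mu))$. We write $L(\mu)$ for the simple head of $\Delta(\mu)$. All $\Ext$ groups are taken over $H$.

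\begin{defn}
A {\sf BGG resolution} of $M$ is a finite resolution $C_\bullet\to M$ in which each $C_i$ is a finite direct sum of standard modules. It is {\sf minimal} if the differential sends each $C_i$ into $\fh^*C_{i-1}$.
\end{defn}

A minimal BGG resolution is a minimal graded free resolution over $R$. Its terms are therefore $C_i\cong\Delta(\Tor_i^R(\C,M))$.

\begin{defn}
Suppose that $c_{s^{-1}}=\overline{c_s}$ for all $s$. Then $H$ has a conjugate-linear anti-involution with $x_j^*=y_j$ and $w^*=w^{-1}$. A module in $\cO$ is {\sf unitary} if it has a positive definite Hermitian form such that $(bv,v')=(v,b^*v')$ for all $b\in H$.
\end{defn}

\subsection{The Laplacian}
Let $M\in\cO$ and set $X^i=\Lambda^i\fh^*\otimes M$. We make $X^i$ a graded $B$-module as follows: $W$ acts diagonally, $\fh$ acts on $M$ alone, and $\Lambda^i\fh^*\otimes M_a$ has degree $a+i$. Let $\epsilon_x$ denote exterior multiplication by $x\in\fh^*$ and let $\iota_y$ denote contraction with $y\in\fh$. We abbreviate $\epsilon_{x_j}$ and $\iota_{y_j}$ to $\epsilon_j$ and $\iota_j$. The operators
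\[
\partial=\sum_j\iota_j\otimes x_j:X^i\to X^{i-1},\qquad\delta=\sum_j\epsilon_j\otimes y_j:X^i\to X^{i+1}
\]
are $W$-equivariant, have degree zero, and square to zero. The homology of $\partial$ is $\Tor_\bullet^R(\C,M)$. We denote the cohomology of $\delta$ by $H^\bullet(\fh,M)$, so that
\[
\Ext^i(\Delta(\mu),M)=\Ext^i_B(S(\mu),M)=\Hom_W(S(\mu),H^i(\fh,M)).
\]
We shall make essential use of the identities
\begin{equation}\label{eq:cartan}
\delta y=y\delta,\qquad y=\delta\iota_y+\iota_y\delta\qquad(y\in\fh).
\end{equation}
Expanding the action of a reflection on a wedge product gives
\begin{equation}\label{eq:refl}
s=1-\epsilon_{\alpha_s}\iota_{\alpha_s^\vee}\qquad\text{on }\Lambda^\bullet\fh^*.
\end{equation}

On any graded $B$-module $X$ we have the diagonalisable operator $\square=\deg-z$. It acts on the $\mu$-isotypic part of $X_a$ by $a-c_\mu$. We set $Z(X)=\ker\square$, an exact functor of $X$, and we define
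\begin{equation}\label{eq:green}
\pi=\text{the projection onto }Z(X)\text{ along }\im\square,\qquad\Gr=\begin{cases}\square^{-1}&\text{on }\im\square,\\0&\text{on }Z(X).\end{cases}
\end{equation}
We write $Z^i=Z(X^i)$, in agreement with Theorem A.

\begin{lem}[\cite{Ciu,HW}]\label{lem:hodge}
If $M$ is unitary, then $\partial$ and $\delta$ vanish on $Z^\bullet$, and $H^i(\fh,M)\cong Z^i$.
\end{lem}

\begin{proof}
By \eqref{eq:rel} and \eqref{eq:refl}, on $X^i$ we have
\begin{align*}
\partial\delta+\delta\partial&=1\otimes\sum_jx_jy_j+\sum_{j,k}\epsilon_k\iota_j\otimes[y_k,x_j]\\
&=1\otimes\sum_jx_jy_j+i-\sum_sc_s(1-s)\otimes s\;=\;1\otimes\eu+i-z,
\end{align*}
where the last $z$ acts diagonally. As $\eu$ is self-adjoint it is diagonalisable, and so $\partial\delta+\delta\partial=\square$. The operators $\partial$ and $\delta$ are adjoint. Hence $\|\partial v\|^2+\|\delta v\|^2=(\square v,v)=0$ for $v\in Z^i$. Finally, $\Gr\partial$ is a contracting homotopy for $\delta$ on $\im\square$.
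\end{proof}

\section{A BGG resolution for every unitary module}

In Section \ref{sec:filt} we resolve an arbitrary module in $\cO$ by standardly filtered modules. In Section \ref{sec:split} we give a criterion for the filtrations to split, and we compute the differential.

\subsection{A standardly filtered resolution}\label{sec:filt}
For a graded $B$-module $X$, put $\Ind X=H\otimes_BX=R\otimes X$.

\begin{lem}\label{lem:koszul}
Let $M\in\cO$. The formula
\[
d(b\otimes v)=\sum_jbx_j\otimes\iota_jv-b\otimes\partial v
\]
defines degree zero $H$-homomorphisms $\Ind X^i\to\Ind X^{i-1}$. Together with the action map $\Ind M\to M$, they form a resolution of $M$.
\end{lem}

\begin{proof}
The map $\phi(v)=\sum_jx_j\otimes\iota_jv-1\otimes\partial v$ is $W$-equivariant, and we must check that it commutes with $y\in\fh$. For $v=\omega\otimes m$, the scalar parts of the commutators $[y,x_j]$ cancel, and we are left with
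\[
y\phi(v)-\phi(yv)=-\sum_sc_s\langle\alpha_s,y\rangle\;1\otimes\big((s-1)\iota_{\alpha_s^\vee}\omega\otimes sm\big).
\]
This is zero by \eqref{eq:refl}, since $\iota_{\alpha_s^\vee}^2=0$. As a complex of $R$-modules, $R\otimes\Lambda^\bullet\fh^*\otimes M$ is obtained by applying $-\otimes_RM$ to the Koszul resolution of the bimodule $R$. That resolution splits as a complex of right $R$-modules, and exactness follows.
\end{proof}

Let $P$ be a graded $H$-module with finite-dimensional graded pieces. The operator $\Theta=\deg-\eu$ is an $H$-endomorphism of $P$, and it commutes with all homomorphisms of degree zero. Its generalised kernel $P^\flat$ is thus a direct summand of $P$, and $P\mapsto P^\flat$ is exact. For $M\in\cO$ we have $M^\flat=M$. On $\Ind X=R\otimes X$ the operator $\Theta$ is $R$-linear. Evaluating it on $1\otimes X$ gives
\begin{equation}\label{eq:theta}
\Theta=1\otimes\square-Y,\qquad\text{where}\quad Y=\sum_jx_j\otimes y_j.
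\end{equation}
For subquotients $X$ of the modules $X^i$, we define the exact functor $F(X)=(\Ind X)^\flat$.

\begin{lem}\label{lem:F}
If $\fh X=0$, then $F(X)=R\otimes Z(X)=\Delta(Z(X))$. In general $F(X)$ has a finite standard filtration whose factors sum to $\Delta(Z(X))$. In particular, $F(X)=0$ whenever $Z(X)=0$.
\end{lem}

\begin{proof}
The first claim is immediate from \eqref{eq:theta}. In general, the subspaces $\bigoplus_{{\rm Re}(a)\leq r}X_a$ form a discrete exhaustive filtration of $X$ by $B$-submodules. It starts from zero, and $\fh$ kills its successive quotients. Now apply $F$, noting that $Z(X)$ is finite-dimensional.
\end{proof}

We set $C_i(M)=F(X^i)$. By Lemmas \ref{lem:koszul} and \ref{lem:F}, the complex $C_\bullet(M)$ is a resolution of $M$ by standardly filtered modules.

\subsection{Splitting the filtrations}\label{sec:split}
The next theorem requires no assumption on the parameter $c$.

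\begin{thm}\label{thm:split}
Let $M\in\cO$, and suppose that $\delta$ vanishes on $Z^\bullet$. Then $1\otimes\pi$ restricts to isomorphisms of $H$-modules $C_i(M)\to\Delta(Z^i)$, so that $C_\bullet(M)$ is a BGG resolution. Under these isomorphisms the differential is the $R$-linear map given by
\begin{equation}\label{eq:diff}
1\otimes v\longmapsto-1\otimes\partial v+\sum_{k\geq0}(1\otimes\pi)\Big(\sum_jx_j\otimes\iota_j\Big)\big((1\otimes\Gr)Y\big)^k(1\otimes v)\qquad(v\in Z^i).
\end{equation}
The resolution is minimal if and only if $\partial$ also vanishes on $Z^\bullet$.
\end{thm}

\begin{proof}
Let $I^i\subseteq K^i\subseteq X^i$ be the image and the kernel of $\delta$. By \eqref{eq:cartan}, these are graded $B$-submodules, $\delta$ induces a $B$-isomorphism $X^i/K^i\cong I^{i+1}$, and $\fh K^i\subseteq I^i$. By hypothesis $Z(I^i)=\delta(Z^{i-1})=0$ for all $i$. Lemma \ref{lem:F} now gives
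\[
F(I^i)=0,\qquad F(X^i/K^i)=0,\qquad F(K^i/I^i)=\Delta(Z(K^i/I^i))=\Delta(Z^i).
\]
Since $F$ is exact, we obtain $C_i(M)=F(K^i)\cong F(K^i/I^i)=\Delta(Z^i)$. This isomorphism is the restriction of $1\otimes\pi$, because $\pi(I^i)=0$.

We next find the inverse, writing $\pi,\Gr,\square$ for $1\otimes\pi$, $1\otimes\Gr$, $1\otimes\square$. Given $v\in Z^i$, set
\[
\tilde v=\sum_{k\geq0}(\Gr Y)^k(1\otimes v).
\]
The sum is finite, as $Y$ lowers the degree in $X^i$. Both $\Gr$ and $Y$ commute with $\delta$, so $\tilde v\in R\otimes K^i$, and therefore $Y\tilde v\in R\otimes I^i$. Using $\square\Gr=1-\pi$ we get
\[
\Theta\tilde v=(1-\pi)Y\tilde v-Y\tilde v=-\pi Y\tilde v=0.
\]
Thus $\tilde v\in C_i(M)$, and $\pi\tilde v=1\otimes v$ because $\pi\Gr=0$. The differential therefore sends $1\otimes v$ to $\pi d\tilde v$. This is \eqref{eq:diff}, since $\pi$ commutes with $\partial$. The $k$th summand in \eqref{eq:diff} has polynomial degree $k+1$, and the last claim follows.
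\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lem:hodge}, Theorem \ref{thm:split} applies and $\partial v=0$ in \eqref{eq:diff}. Regard $R\otimes X^i$ as the space of polynomial maps $\fh\to X^i$. At the point $y$, the operators $Y$ and $\sum_jx_j\otimes\iota_j$ become $y$ and $\iota_y$, respectively.
\end{proof}

\begin{rmk}
Some hypothesis on $L$ is needed, as there are simple modules for $G(\ell,1,n)$ with no BGG resolution \cite[Theorem 1.2]{GN}.
\end{rmk}

\section{Cyclotomic combinatorics: weights as words}\label{sec:words}

We now take $W=G(\ell,1,n)$ with $n\geq2$, and assume that $c_{s^{-1}}=\overline{c_s}$ and $c_0\neq0$. We recall the Dunkl--Opdam subalgebra and describe the weights of a unitary module. This description goes back to \cite{Gri1}; we include a proof in the form that we need.

Twisting by the character which is $-1$ on transpositions and trivial on diagonal matrices preserves unitarity. It replaces $c_0$ by $-c_0$ and transposes each component of a multipartition. We may therefore assume that
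\[
\kappa:=\ell c_0>0.
\]
For $c_0<0$, the definitions below are to be transported by this twist. We write $\chi(P)\in\{0,1\}$ for the truth value of a statement $P$.

\subsection{Letters and weights}
Let $\eta=e^{2\pi\sqrt{-1}/\ell}$, and let $t_j\in W$ multiply $x_j$ by $\eta$ and fix the other $x_k$. A vector has {\sf colours} $(\beta_1,\dots,\beta_n)\in(\Z/\ell\Z)^n$ if each $t_j$ acts on it by $\eta^{\beta_j}$. Let $s_{jk}$ be a transposition and let $s_k=s_{k,k+1}$. Put $\bar s_{jk}=\frac1\ell\sum_{m=0}^{\ell-1}t_j^ms_{jk}t_j^{-m}$, which acts as $\chi(\beta_j=\beta_k)s_{jk}$. On a vector of colours $(\beta_1,\dots,\beta_n)$, the relations \eqref{eq:rel} read
\begin{equation}\label{eq:cyc}
[y_k,x_j]=\kappa\,\chi(\beta_k=\beta_j+1)\,s_{jk}\quad(k\neq j),\qquad[y_j,x_j]=h(\beta_j)-\kappa\sum_{k\neq j}\bar s_{jk}.
\end{equation}
Here $h:\Z/\ell\Z\to\mathbb R$ records the remaining parameters and satisfies $\sum_\beta h(\beta)=\ell$. Set
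\[
J_j=\sum_{k<j}\bar s_{jk},\qquad u_j=J_j-\kappa^{-1}x_jy_j,\qquad\sigma=x_1s_1s_2\cdots s_{n-1},\qquad\tau=\sigma^*.
\]
The elements $t_j$ and $u_j$ all commute \cite{DO}. The algebra which they generate contains $\eu$, since $\eu+\kappa\sum_ju_j$ is a polynomial in the $t_j$. The element $s_k$ commutes with $u_j$ for $j\neq k,k+1$. On a vector of colours $(\beta_1,\dots,\beta_n)$, the relations \eqref{eq:cyc} give
\begin{equation}\label{eq:daha}
\begin{gathered}
u_{k+1}s_k-s_ku_k=\chi(\beta_k=\beta_{k+1}),\qquad u_{j+1}\sigma=\sigma u_j\quad(j<n),\\
\sigma\tau=-\kappa u_1,\qquad\tau\sigma=-\kappa u_n+h(\beta_n).
\end{gathered}
\end{equation}

\begin{defn}
A {\sf letter} is a pair $p=(\beta,a)\in\Z/\ell\Z\times\mathbb R$, of colour $\beta$ and {\sf content} $a=a(p)$. We set
\[
p^+=(\beta+1,\,a-h(\beta)/\kappa),\qquad p^\up=(\beta,a+1),
\]
and denote the inverse operations by $p^-$ and $p^\downarrow$. They act on words letter by letter. The letters $p$ and $p^\up$ are said to be {\sf linked}.
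\end{defn}

The operations $+$ and $\up$ commute. Since $\sum_\beta h(\beta)=\ell$, there is a function $f(\beta,a)=a+g(\beta)$ such that
\begin{equation}\label{eq:f}
f(p^+)=f(p)-1/\kappa,\qquad f(p^\up)=f(p)+1.
\end{equation}
In particular, every orbit of $+$ is infinite.

Let $\xi=\xi_1\cdots\xi_n$ be a word, with $\xi_j=(\beta_j,a_j)$. We let $M_\xi$ be the simultaneous generalised eigenspace in $M\in\cO$ on which $t_j$ and $u_j$ have eigenvalues $\eta^{\beta_j}$ and $a_j$. It is finite-dimensional, and we call $\xi$ a {\sf weight} of $M$ if it is non-zero. By \eqref{eq:daha},
\begin{equation}\label{eq:move}
s_kM_\xi\subseteq M_\xi+M_{s_k\xi},\qquad\sigma M_\xi\subseteq M_{\xi_n^+\xi_1\cdots\xi_{n-1}},\qquad\tau M_\xi\subseteq M_{\xi_2\cdots\xi_n\xi_1^-}.
\end{equation}

The irreducible representations of $W$ are labelled by the $\ell$-partitions $\mu=(\mu^0,\dots,\mu^{\ell-1})$ of $n$. We give the box in row $r$ and column $r'$ of $\mu^\beta$ the letter $(\beta,r'-r)$. In the seminormal basis of $S(\mu)$, the elements $(t_j,J_j)$ act on the vector of a standard tableau by the letter of the box containing $j$. The resulting word determines the tableau and its shape. We number the boxes of $\mu$ from left to right along successive rows, one component after another, and we let $\bp(\mu)$ be the corresponding word.

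\subsection{The weights of a unitary module}
We consider two kinds of reversible {\sf move} on words:
\begin{enumerate}
\item[(M1)] interchange two consecutive letters which are not linked;
\item[(M2)] replace $\xi$ by $\xi_n^+\xi_1\cdots\xi_{n-1}$, or vice versa, provided that $a(\xi_n^+)\neq0$.
\end{enumerate}

\begin{prop}\label{prop:weights}
Let $L=L(\la)$ be unitary. Its weights are the words obtained from $\bp(\la)$ by sequences of moves, and its weight spaces are one-dimensional. Every weight $\xi$ satisfies the following.
\begin{enumerate}
\item[(i)] There is no factor $pqp$ of $\xi$ with $p$ and $q$ linked.
\item[(ii)] The letters $\xi_1$ and $\xi_n^+$ have content at most $0$.
\item[(iii)] The letters $\xi_1$ and $\xi_n^+$ are not one and the same letter of content $0$.
\end{enumerate}
\end{prop}

\begin{proof}
The $u_j$ are self-adjoint and the $t_j$ are unitary, so $L$ is an orthogonal sum of eigenspaces. Let $0\neq v\in L_\xi$. If $\xi_k=\xi_{k+1}$, then \eqref{eq:daha} gives $(u_{k+1}-a_{k+1})s_kv=v$, and pairing with $v$ gives a contradiction. Hence $\xi_k\neq\xi_{k+1}$.

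Put $\theta=(a_{k+1}-a_k)^{-1}$ if $\beta_k=\beta_{k+1}$, and $\theta=0$ otherwise. Then $(s_k-\theta)v\in L_{s_k\xi}$ by \eqref{eq:daha}. By orthogonality and \eqref{eq:daha}, we have
\[
\|(s_k-\theta)v\|^2=(1-\theta^2)\|v\|^2,\qquad\|\tau v\|^2=-\kappa\,a(\xi_1)\|v\|^2,\qquad\|\sigma v\|^2=-\kappa\,a(\xi_n^+)\|v\|^2 .
\]
This proves (ii). It also shows that each of the maps $s_k-\theta$, $\tau$, $\sigma$ is injective on $L_\xi$ if the corresponding move is allowed, and is zero otherwise. The algebra $H$ is generated by $W$, $\sigma$ and $\tau$. So the weight spaces in an equivalence class under moves have equal dimensions, and their sum is a submodule. As $L$ is simple, there is just one class. The weight $\bp(\la)$ occurs once in the lowest degree $S(\la)$ of $L$. It occurs in no other degree, since a weight determines the eigenvalue of $\eu$. This proves the first assertion.

A factor $pqp$ in positions $k,k+1,k+2$, with $p$ and $q$ linked, would give $s_kv=\pm v$ and $s_{k+1}v=\mp v$. This contradicts the braid relation, and so (i) holds. If (iii) fails, then $\|y_1v\|=\|\tau v\|=0$ and $\|x_nv\|=\|\sigma v\|=0$. But then $0=[y_1,x_n]v=\kappa s_{1n}v$ by \eqref{eq:cyc}, which is absurd.
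\end{proof}

We {\sf unfold} a word $\xi$ to the doubly infinite word with a marker
\[
\cdots\,\xi^{++}\,\xi^+\mid\xi\ \xi^-\,\xi^{--}\cdots.
\]
Each letter occurs in it finitely many times. The move (M1) interchanges two unlinked letters in every period. On weights of $L$, the move (M2) slides the marker past a letter of negative content. An {\sf inversion} is a pair of positions occupied by $p^\up$ and $p$, in this order, for some letter $p$. Proposition \ref{prop:weights} has the following immediate consequence.

\begin{cor}\label{cor:inv}
The following data are the same for the unfoldings of all weights of a unitary simple module:
\begin{enumerate}
\item[(a)] for each letter $p$, the subword formed by the occurrences of $p$ and $p^\up$;
\item[(b)] for each letter $p$ with $a(p)\geq0$, the number of occurrences of $p$ to the left of the marker;
\item[(c)] the number $\inv$ of inversions, counted modulo translation by a period.
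\end{enumerate}
\end{cor}

\section{Multiplicity-freeness and uniqueness}

We keep the assumptions of Section \ref{sec:words}. In Section \ref{sec:cube} we bound the $\Ext$ groups by $2^n$ weight spaces. In Section \ref{sec:rows} we show that, for a unitary module, at most one of these is non-zero. In Section \ref{sec:mono} we compare homological degrees and deduce uniqueness.

\subsection{Weights in the Koszul complex}\label{sec:cube}
Let $U\subseteq\{1,\dots,n\}$ be a set of boxes of $\mu$. Let $\bp_U$ and $\bp_{U^c}$ be the subwords of $\bp(\mu)$ indexed by $U$ and by its complement. Writing $\rev$ for reversal, we define
\[
\xi(\mu,U)=\bp_{U^c}\,\rev(\bp_U)^-.
\]

\begin{prop}\label{prop:cube}
For any $M\in\cO$ and any $\mu$, we have
\[
\dim\Ext^i(\Delta(\mu),M)\leq\sum_{|U|=i}\dim M_{\xi(\mu,U)},
\]
and the alternating sums over $i$ of the two sides are equal.
\end{prop}

\begin{proof}
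We use a hat for the diagonal action of an element of $\C W$ on $X^i$. Set $\rho_j=\iota_j\otimes x_j$ and
\[
\hat u_j=\hat J_j-\kappa^{-1}(\delta\rho_j+\rho_j\delta),\qquad\text{where}\qquad\delta\rho_j+\rho_j\delta=1\otimes x_jy_j+\sum_k\epsilon_k\iota_j\otimes[y_k,x_j].
\]
The operators $\hat t_j$ and $\hat u_j$ preserve degrees and commute with $\delta$. They act on $H^i(\fh,M)$ as $t_j$ and $J_j$. Regard $X^i$ as a module for the free algebra on these $2n$ operators. Then the one-dimensional module given by $\bp(\mu)$ has multiplicity $\dim\Ext^i(\Delta(\mu),M)$ in $H^i(\fh,M)$. It is enough to show that its multiplicity as a composition factor of $X^i$ is $\sum_{|U|=i}\dim M_{\xi(\mu,U)}$.

Write $X^i=\bigoplus_{|U|=i}x_U\otimes M$, where $x_U=\bigwedge_{j\in U}x_j$. For $j\in U$ and $k\notin U$, the operator $\epsilon_k\iota_j\otimes[y_k,x_j]$ agrees with $\kappa\hat{\bar s}_{jk}$ on $x_U\otimes M$, by \eqref{eq:cyc}. Hence on $x_U\otimes M$ we have
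\[
\hat u_j=\begin{cases}
\displaystyle1\otimes\Big(\sum_{k<j,\ k\notin U}\bar s_{jk}-\kappa^{-1}x_jy_j\Big)+\sum_{k<j,\ k\in U}\hat{\bar s}_{jk}&\text{if }j\notin U,\\[4mm]
\displaystyle1\otimes\Big(-\sum_{k<j,\ k\in U}\bar s_{jk}-\kappa^{-1}y_jx_j\Big)-\sum_{k>j,\ k\notin U}\hat{\bar s}_{jk}&\text{if }j\in U.
\end{cases}
\]
In both cases the final sum replaces an element of $U$ by a larger one. So the operators are block triangular, with diagonal blocks given by the bracketed expressions.

Let $w\in\fS_n$ be such that $w(1),\dots,w(n)$ lists $U^c$ in increasing order and then $U$ in decreasing order. Let $j=w(r)$. If $j\notin U$, the bracketed expression is $wu_rw^{-1}$. If $j\in U$, then by \eqref{eq:cyc} it is $wu_rw^{-1}-h(\beta_j)/\kappa$, and $x_U$ raises the $j$th colour by one. On $x_U\otimes wM_\xi$, the diagonal blocks of $(\hat t_j,\hat u_j)$ therefore have the letter $\xi_r$ if $j\notin U$, and the letter $\xi_r^+$ if $j\in U$. These letters spell $\bp(\mu)$ precisely when $\xi=\xi(\mu,U)$.
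\end{proof}

\subsection{Moving rows}\label{sec:rows}
Let $\omega=\rev(\bp_U)\,\bp_{U^c}$. The unfolding of $\xi(\mu,U)$ is
\begin{equation}\label{eq:unfold}
\cdots\,\omega^{++}\,\omega^+\ \big(\rev(\bp_U)\mid\bp_{U^c}\big)\ \omega^-\,\omega^{--}\cdots.
\end{equation}
The central block is built outwards from the marker: we take the boxes of $\mu$ in order, and place each one at the left end if it is in $U$ and at the right end otherwise. The number of occurrences of a given letter in each block does not depend on $U$.

\begin{prop}\label{prop:rows}
Let $L(\la)$ be unitary. For each $\mu$ there is at most one $U$ such that $\xi(\mu,U)$ is a weight of $L(\la)$. Such a set $U$ is a union of rows of $\mu$.
\end{prop}

\begin{proof}
Suppose that $\xi(\mu,U)$ is a weight. Within the central block, we may interchange consecutive unlinked letters on the same side of the marker, and slide the marker past letters of non-zero content. These operations are moves, so the result is again the unfolding of a weight.

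Fix a colour $\beta$. We push the letters of other colours to the outer ends of the central block, and denote the letters of colour $\beta$ by their contents. Suppose that some row of $\mu^\beta$ is split between the two sides. Take the first box of $\mu^\beta$ which lies on the opposite side from its predecessor in the same row. Let it have row $r$ and content $a$, so that $a\geq2-r$. The conditions in Proposition \ref{prop:weights} are symmetric in left and right, so we may assume that this box is placed on the left. Each row $r'<r$ lies wholly on one side. It begins with content $1-r'$ and ends with content at least $a+1$. Thus it contains $a$ if and only if $r'\geq1-a$, and it then contains $a+1$ as well. We distinguish three cases.

\emph{Case 1: some row $r'<r$ on the left contains $a$.} Then so does the outermost such row, which is written in decreasing order. The new letter $a$ moves past the letters $\geq a+2$ of that row to form a factor $a,a+1,a$. This contradicts Proposition \ref{prop:weights}(i).

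\emph{Case 2: no such row exists, and $a\geq0$.} Then all rows $r'<r$ are on the right, and the new letter is next to the marker. If $a>0$, this contradicts (ii). If $a=0$, then $r\geq2$ and the first row gives a factor $0\mid0$, contradicting (iii).

\emph{Case 3: no such row exists, and $a<0$.} Then row $1-a$ lies on the right and begins with $a$, and $2\leq1-a<r$. Between this $a$ and the new one we find just the marker and the rows $1,\dots,-a$. These rows contain one letter $a+1$, and all their other letters are at least $a+2$. Moving both copies of $a$ next to $a+1$ again contradicts (i).

Hence $U$ is a union of rows. Suppose that $U'$ also gives a weight. We show, by induction on $r$, that row $r$ of $\mu^\beta$ lies on the same side for $U$ and $U'$. Let $p$ be the letter of the last box in that row.

If $r=1$, then $a(p)\geq0$ and $p$ occurs exactly once in the central block. Its side is determined by Corollary \ref{cor:inv}(b). Now let $r\geq2$. By Corollary \ref{cor:inv}(a), the two central blocks have the same subword in $p$ and $p^\up$. Later rows contain neither letter, and row $r$ contributes only its last box. By induction, the earlier rows contribute the same word $\mathbf v$ for $U$ and $U'$. This word contains $p^\up$, which occurs in row $r-1$. Therefore $p\mathbf v\neq\mathbf vp$, and row $r$ lies on the same side in both.
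\end{proof}

\begin{defn}\label{def:Po}
Let $L(\la)$ be unitary. We let $\Po(\la)$ be the set of $\mu$ having a union of rows $U_\mu$ such that $\xi(\mu,U_\mu)$ is obtained from $\bp(\la)$ by a sequence of moves. The {\sf homological degree} of $\mu$ is the number of boxes $\hd(\mu)=|U_\mu|$.
\end{defn}

\begin{thm}\label{thm:mult}
Let $L(\la)$ be unitary. Then $\Ext^i(\Delta(\mu),L(\la))$ is one-dimensional if $\mu\in\Po(\la)$ and $i=\hd(\mu)$, and is zero otherwise. The $i$th term of the resolution in Theorem A is
\[
C_i(\la)=\bigoplus_{\mu\in\Po(\la),\ \hd(\mu)=i}\Delta(\mu).
\]
\end{thm}

\begin{proof}
By Propositions \ref{prop:weights} and \ref{prop:rows}, the sum $\sum_U\dim L(\la)_{\xi(\mu,U)}$ is $1$ for $\mu\in\Po(\la)$ and is $0$ otherwise. The first claim now follows from Proposition \ref{prop:cube}, and the second from Lemma \ref{lem:hodge}.
\end{proof}

\begin{eg}
Let $\ell=2$, $\kappa=h(0)=2/3$, $h(1)=4/3$ and $\la=((1^2),(1^2))$. This is the unitary module of \cite[Section 1.5]{FGM}. Write $a$ for $(0,a)$ and $\bar a$ for $(1,a)$, so that $a^+=\overline{a-1}$ and $\bar a^+=a-2$. We have $\bp(\la)=(0,-1,\bar0,\overline{-1})$.

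For $\mu=((1),(1^3))$, taking $U$ to be the last row gives $\xi(\mu,U)=(0,\bar0,\overline{-1},-1)$. For $\mu=((1^4),\varnothing)$, taking $U$ to be the third row gives $(0,-1,-3,\bar0)$. Both words are obtained from $\bp(\la)$ by moves, so both multipartitions have homological degree $1$. This agrees with the calculation in \cite{FGM}, which shows that there are no further terms.
\end{eg}

\begin{eg}\label{eg:zero}
The hypothesis $c_0\neq0$ is necessary. Let $\ell=2$, $n=4$, $c_0=0$, $h(0)=0$ and $h(1)=2$. Then $H=H_1^{\otimes4}\rtimes\fS_4$, where $H_1$ is the algebra of rank one. The algebra $H_1$ has a one-dimensional unitary module $L_0$ of colour $0$, and a unitary standard module $L_1$ generated in colour $1$. Inducing $(L_0^{\otimes3}\otimes S(2,1))\boxtimes L_1$ gives the unitary simple module $L((2,1),(1))$. By the K\"unneth formula, its second Koszul homology is induced from
\[
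\big(S((1),(2))\oplus S((1),(1^2))\big)\boxtimes S(\varnothing,(1)).
\]
Hence $\Delta((1),(2,1))$ occurs twice in homological degree $2$.
\end{eg}

\subsection{Homological degree and dominance}\label{sec:mono}
The following monotonicity is an analogue of the defining property of the Kostant modules of Boe--Hunziker \cite{BH}.

\begin{defn}\label{def:dom}
We write $\mu\trianglelefteq\nu$ if the multiset of letters of $\mu$ is obtained from that of $\nu$ by a sequence of steps, each of which replaces one letter $p$ by $p^+$.
\end{defn}

\begin{lem}\label{lem:order}
If $\Ext^i(\Delta(\mu),\Delta(\nu))\neq0$ for some $i$, then $\mu\trianglelefteq\nu$.
\end{lem}

\begin{proof}
The module $\Delta(\nu)$ is generated from $S(\nu)$ by $W$ and $\sigma$. By \eqref{eq:move}, the letters of each of its weights arise from those of $\nu$ by steps $p\mapsto p^+$. By Proposition \ref{prop:cube}, some $\xi(\mu,U)$ is such a weight. A further $|U|$ steps give the letters of $\mu$.
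\end{proof}

\begin{prop}\label{prop:mono}
If $\mu,\nu\in\Po(\la)$ are distinct and $\mu\trianglelefteq\nu$, then $\hd(\mu)>\hd(\nu)$.
\end{prop}

\begin{proof}
Let $n_\mu(p)$ be the number of boxes of $\mu$ with letter $p$, and let $k_\mu(p)$ be the number of these which lie in $U_\mu$. Let $N_\mu(p)=n_\mu(p^-)+n_\mu(p^{--})+\cdots$. This is the number of occurrences of $p$ to the left of the central block of \eqref{eq:unfold}.

We count the inversions whose second position lies in the central block. Those whose first position lies outside it number $\sum_pn_\mu(p)N_\mu(p^\up)$. Now consider a box of content $a$ which is the $m$th on its diagonal. In its component it is preceded by $m-1+\chi(a<0)$ boxes of content $a+1$, and by $m-1+\chi(a>0)$ boxes of content $a-1$. It forms inversions with the former if it is placed on the right, and with the latter if it is placed on the left. Thus
\[
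\inv=\sum_pn_\mu(p)N_\mu(p^\up)+\sum_p\binom{n_\mu(p)}2+\sum_{a(p)<0}\big(n_\mu(p)-k_\mu(p)\big)+\sum_{a(p)>0}k_\mu(p).
\]
The sum $\sum_p\binom{n_\mu(p)}2+\sum_pn_\mu(p)N_\mu(p)$ counts the pairs of boxes whose letters lie in a common orbit of $+$. It is therefore the same for $\mu$ and $\nu$. So is $\inv$, by Corollary \ref{cor:inv}(c). Since $\hd(\mu)=\sum_pk_\mu(p)$, we obtain
\begin{equation}\label{eq:hd}
\hd(\mu)=C+\sum_pn_\mu(p)\big(N_\mu(p^\up)-N_\mu(p)\big)+\sum_{a(p)\geq0}\big(k_\mu(p)-n_\mu(p)\big)+\sum_{a(p)>0}k_\mu(p),
\end{equation}
and the same formula holds for $\nu$ with the same constant $C$.

Put $D=N_\nu-N_\mu$. Then $D(p)$ is the number of steps $p^-\mapsto p$ taken in passing from $\nu$ to $\mu$. So $D$ is non-negative, non-zero and finitely supported, and
\begin{equation}\label{eq:D}
n_\mu(p)-n_\nu(p)=D(p)-D(p^+).
\end{equation}
By Corollary \ref{cor:inv}(b), we have $k_\mu(p)-k_\nu(p)=D(p)$ whenever $a(p)\geq0$. We now subtract the two instances of \eqref{eq:hd}, using $N_\mu(p)-N_\mu(p^-)=n_\mu(p^-)$. The quadratic terms contribute
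\begin{multline*}
\sum_p\big(D(p)-D(p^+)\big)\big(N_\mu(p^\up)-N_\mu(p)\big)-\sum_pn_\nu(p)\big(D(p^\up)-D(p)\big)\\
=\sum_pD(p)\Big(n_\mu((p^-)^\up)-n_\mu(p^-)+n_\nu(p)-n_\nu(p^\downarrow)\Big).
\end{multline*}
The remaining terms contribute $\sum_pD(p)\big(\chi(a(p^-)\geq0)+\chi(a(p)>0)\big)$. Altogether,
\[
\hd(\mu)-\hd(\nu)=\sum_pD(p)\big(A_\mu(p^-)+A'_\nu(p)\big),
\]
where
\[
A_\mu(p)=n_\mu(p^\up)-n_\mu(p)+\chi(a(p)\geq0),\qquad A'_\nu(p)=n_\nu(p)-n_\nu(p^\downarrow)+\chi(a(p)>0).
\]
In a partition, the lengths of the diagonals drop by $0$ or $1$ at each step away from the main diagonal. Hence $A$ and $A'$ take values in $\{0,1\}$, and so $\hd(\mu)\geq\hd(\nu)$.

Finally, choose $p$ in the support of $D$ with $f(p)$ maximal. By \eqref{eq:f}, $D$ vanishes at $p^-$, $p^\up$ and $(p^-)^\up$. Then \eqref{eq:D} gives $A_\mu(p^-)-A_\nu(p^-)=D(p)>0$. Thus $A_\mu(p^-)>0$, and the inequality is strict.
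\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem \ref{thm:mult} and Proposition \ref{prop:mono}, only uniqueness remains. Let $C_\bullet$ and $C'_\bullet$ be minimal BGG resolutions of $L(\la)$. Both have the terms given in Theorem \ref{thm:mult}. By Lemma \ref{lem:order} and Proposition \ref{prop:mono}, we have $\Ext^\bullet(C_i,C'_j)=0$ for $j>i$.

Let $\Omega_{-1}=L(\la)$ and, for $i\geq0$, let $\Omega_i\subseteq C'_i$ be the kernel of the map out of $C'_i$. The module $\Omega_i$ has a finite resolution by the $C'_j$ with $j>i$, so $\Ext^\bullet(C_i,\Omega_i)=0$. It follows that
\[
\Hom(C_i,C'_i)\longrightarrow\Hom(C_i,\Omega_{i-1})
\]
is bijective. By induction on $i$, the identity of $L(\la)$ lifts to a unique chain map $C_\bullet\to C'_\bullet$. The same holds for any ordered pair of minimal BGG resolutions, so this chain map is an isomorphism.
\end{proof}

\section{Hecke algebras and graded free resolutions of subspace arrangements}

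We finish with two consequences. Let $W$ be any complex reflection group. The functor $\mathsf{KZ}$ of \cite{GGOR}, from $\cO$ to modules for the Hecke algebra of $W$, is exact. It sends $\Delta(\mu)$ to a module of dimension $\dim S(\mu)$, which we call a Specht module. It sends a simple module of full support to a simple module. Applying it to Theorem A gives the following.

\begin{cor}
If $L$ is a unitary simple module of full support, then the simple Hecke algebra module $\mathsf{KZ}(L)$ has a resolution of length at most $n$ by direct sums of Specht modules. The Specht module labelled by $\mu$ occurs $[Z^i:S(\mu)]$ times in degree $i$.
\end{cor}

Now let $\ell\geq2$, $2\leq k\leq n$ and $0\leq m\leq k-1$. Let $I\subseteq R$ be the ideal of the set of points of $\C^n$ at which either $k$ of the coordinates have equal $\ell$th powers, or $m+1$ of the coordinates vanish. Griffeth \cite{Gri2} shows that there is a parameter $c$ for $G(\ell,1,n)$, with $c_0=1/k$, for which $I$ is a unitary simple submodule $L(\la)$ of the polynomial representation; see also \cite[Section 1.5]{FGM}. He notes that most of these ideals lie outside the scope of \cite{BNS}. Since $\eu$ acts on the polynomial representation by the degree, Theorems A and B give the following.

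\begin{cor}
The minimal graded free resolution of $I$ is a BGG resolution, with differential $\pi\iota_y(1-\Gr y)^{-1}$. The representation $\bigoplus_i\Tor^R_i(\C,I)$ of $G(\ell,1,n)$ is multiplicity-free, and the graded Betti numbers of $I$ are
\[
b_{i,j}(I)=\sum_{\substack{\mu\in\Po(\la)\\ \hd(\mu)=i,\ c_\mu=j}}\dim S(\mu).
\]
\end{cor}

\end{document}
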